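\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\WW}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\bf\large Time periodic Navier-Stokes flow in an exterior domain\\ with arbitrarily large motion of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

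\begin{abstract}
\noindent
We study the Navier-Stokes equations in exterior domains of $\R^n$, $n\ge3$, whose boundary moves periodically in time. Earlier constructions of strong periodic solutions for deforming boundaries require the deformation to be small. We remove this hypothesis: for every motion, small forces and small boundary values produce a strong periodic solution with pointwise decay. The smallness threshold does not depend on the period, so that the no-slip condition is covered for motions of any amplitude at low Reynolds number. The condition on the decay of the force is necessary as well as sufficient. The solution attracts all finite energy perturbations, and it is unique among periodic solutions of any size that decay like $|x|^{2-n}$. The main tool is an $L^2$ decay estimate for the Stokes system with a constant independent of the shape and speed of the obstacle.
\end{abstract}

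\section{Introduction}

Consider a viscous incompressible fluid filling an exterior domain $\Omega(t)\subset\R^n$, $n\ge3$, that depends on the time $t\in\R$. With $Q=\{(x,t):x\in\Omega(t)\}$ and unit viscosity, the velocity $v$ and the pressure $p$ obey
\begin{equation}\label{NS}
\begin{aligned}
\partial_tv-\Delta v+\kappa\cdot\nabla v+v\cdot\nabla v+\nabla p&=f,\qquad \dv v=0\quad\text{in }Q,\\
v&=h\quad\text{on }\partial\Omega(t),
\end{aligned}
\end{equation}
and $v\to0$ as $|x|\to\infty$. The constant vector $\kappa$ accounts for a uniform translation of the frame. We call the data $T$-periodic if $\Omega$, $f$ and $h$ have period $T$ in time.

Farwig and Tsuda \cite{FT} treat the periodic problem with $h=0$, $\kappa=0$ and small $f$, when $\Omega(t)$ is a small volume preserving deformation of a fixed domain. We impose only the following regularity condition on the motion.

\begin{assumption}\label{ass}
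There are an exterior domain $\Omega_0$ of class $C^3$, numbers $R,K\ge1$ with $\R^n\setminus\Omega_0\subset B_R$ and $|\kappa|\le K$, and a set of maps $\cK$ with these properties.
\begin{enumerate}
\item[(i)] Every $\varphi\in\cK$ is a $C^3$-diffeomorphism of $\overline{\Omega_0}$ onto the closure of an exterior domain, and $\varphi(\xi)=\xi$ for $|\xi|\ge R$. The set $\cK$ is compact in $C^3(\overline{\Omega_0\cap B_R})$.
\item[(ii)] For each $j\in\mathbb Z$ there are maps $\phi_j(\cdot,t)\in\cK$, $|t-j|\le1$, such that $\phi_j(\Omega_0,t)=\Omega(t)$ and $\|\phi_j(\cdot,t)-\phi_j(\cdot,s)\|_{C^1}\le K|t-s|$.
\end{enumerate}
\end{assumption}

Nothing is small here, and neither periodicity nor conservation of volume is required. Every smooth periodic motion of finitely many bodies without contact is included, and so are the motions of \cite{FT}; see the proof of Corollary \ref{noslip} and Remark \ref{compare}.

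Fix $q,r\in(1,\infty)$ with $\frac nq+\frac2r<1$. Let $\jx=(1+|x|^2)^{1/2}$ and $\cL=\partial_t-\Delta+\kappa\cdot\nabla$, and let $\PP$ be the Helmholtz projection of $\R^n$. For functions on $Q$ or on $\R^n\times\R$ we put
\begin{gather*}
\|f\|_{\LL}=\sup_{t\in\R}\Big(\int_{t-1}^t\|f(\tau)\|_{L^q}^r\dd\tau\Big)^{1/r},\qquad
\|v\|_{\WW}=\|(v,\nabla v,\nabla^2v,\partial_tv)\|_{\LL},\\
[v]_a=\operatorname*{ess\,sup}_{x,t}\,\jx^a|v(x,t)|,\qquad
\|h\|_*=\sup_{B_R\times\R}|(h,\nabla h,\nabla^2h,\partial_th)|.
\end{gather*}
Thus $h$ is given as the restriction of a field on $B_R\times\R$; its fluxes are arbitrary. Forces are extended by zero to $\R^n\times\R$. The spaces of solutions and of forces are
\begin{align*}
X_a&=\{v\in\WW:\ \dv v=0\text{ in }Q,\ [v]_a<\infty\},\\
Y_a&=\{f\in\LL:\ \cL V=\PP f\text{ in }\R^n\times\R\text{ for a solenoidal $V$ with }[V]_a<\infty\},
\end{align*}
with the norms $\|v\|_{X_a}=\|v\|_\WW+[v]_a$ and $\|f\|_{Y_a}=\|f\|_\LL+[V]_a$. The field $V$ is unique. We call $a$ \emph{admissible} if $a=1$, or if $\kappa=0$ and $1\le a\le n-2$. For such $a$ the space $Y_a$ contains all $f=\dv F\in\LL$ with $[F]_{a+1}<\infty$, and in particular $Y_1$ contains forces of the scaling critical size. A solution is a field $v\in X_1$ satisfying \eqref{NS} almost everywhere with some $\nabla p\in\LL$.

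A \emph{finite energy perturbation} of a solution $v$ is a weakly continuous map $w:[0,\infty)\to L^2_\sigma(\R^n)$, with $\nabla w\in L^2_{\rm loc}([0,\infty);L^2)$ and $w(t)=0$ outside $\Omega(t)$, such that $v+w$ satisfies the momentum equation in the sense of distributions for $t>0$ and
\begin{equation}\label{SEI}
\tfrac12\|w(t)\|_2^2+\int_s^t\|\nabla w\|_2^2\dd\tau\le\tfrac12\|w(s)\|_2^2+\int_s^t(w\cdot\nabla w,v)\dd\tau
\end{equation}
for $s=0$, almost all $s>0$, and all $t\ge s$. This is the usual Leray-Hopf class. Our main result is the following.

\begin{thm}\label{main}
Under Assumption \ref{ass} there are $\epsilon,C>0$, depending only on $n,q,r,\Omega_0,R,K$ and $\cK$, such that the following holds if $\|f\|_{Y_1}+\|h\|_*\le\epsilon$.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{NS} has exactly one solution $v$ with $\|v\|_{X_1}\le C\epsilon$. It is $T$-periodic if the data are.
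\item[\rm(ii)] For admissible $a$ we have $v\in X_a$ if and only if $f\in Y_a$. In this case $\|v\|_{X_a}\le C(\|f\|_{Y_a}+\|h\|_*)$.
\item[\rm(iii)] Let the data be $T$-periodic, and let $n=3$ or $\kappa=0$. Then every $T$-periodic solution in $X_{n-2}$, whatever its size, equals $v$.
\item[\rm(iv)] Every finite energy perturbation $w$ of $v$, whatever its size, satisfies $\|w(t)\|_2\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

Because $\epsilon$ does not involve the period, we can treat the no-slip condition. Let $W$ be a smooth vector field on $\R^n\times\R$, supported in $B_R\times\R$ and $1$-periodic in time. Let $\Psi_t$ be its flow, and assume $\Psi_1(\Omega_0)=\Omega_0$. Suppose that the body performs this stroke in time $T$ while advancing by a vector $d$. In the frame moving with velocity $d/T$, adherence of the fluid leads to \eqref{NS} with
\begin{equation}\label{stroke}
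\Omega(t)=\Psi_{t/T}(\Omega_0),\qquad h=\tfrac1T\big(W(x,t/T)+d\big),\qquad \kappa=-d/T,\qquad f=0 .
\end{equation}

\begin{cor}\label{noslip}
For every $W$ and $d$ there are $T_0,C>0$ such that for all $T\ge T_0$ problem \eqref{NS}, \eqref{stroke} has a $T$-periodic solution with $|v|\le CT^{-1}\jx^{-1}$ and with the properties {\rm(iii), (iv)} of Theorem \ref{main}. If $d=0$, then $|v|\le CT^{-1}\jx^{2-n}$.
\end{cor}

For a viscosity $\nu$ the condition reads $\nu T\ge T_0$; it says that the Reynolds number is small.

We also obtain weighted estimates of the type stated in \cite{FT}. Write $f_s$ for the time mean of a $T$-periodic function, $f_\perp=f-f_s$, and $\|g\|_{L^q_\ell}=\|\jx^\ell g\|_{L^q}$. Let $E$ be the fundamental solution of $\Delta E=\delta_0$, and let $m(t)$ be the flux of $v$ through $\partial B_R$. It vanishes if $h=0$.

\begin{thm}\label{decay}
Let Assumption \ref{ass} hold with $\kappa=0$, let the data be $T$-periodic, and suppose that
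\begin{equation}\label{F}
\jx^{n-1}f\in\LL,\qquad f_s=g+\dv F,\quad g\in L^q_n(\R^n),\quad F\in L^q_{n-1}(\R^n).
\end{equation}
Then $\|f\|_{Y_{n-2}}\le C_T\big(\|\jx^{n-1}f\|_\LL+\|g\|_{L^q_n}+\|F\|_{L^q_{n-1}}\big)$. Every $T$-periodic solution $v\in X_{n-2}$ satisfies $[\nabla v]_{n-1}<\infty$, and on $\{|x|>R\}$
\[
\jx^{n-1}\big(\nabla^2v,\ \partial_tv-m'\nabla E,\ \nabla p+m'\nabla E\big)\in\LL .
\]
\end{thm}

The forces of \cite[Theorem 1.2]{FT} satisfy \eqref{F}, even if the extra weight exponent $\delta>0$ used there is replaced by $0$. Remark \ref{compare} shows that we recover the estimates of that theorem for arbitrary motions, with one change: $\nabla^2u_\perp$ and $\nabla p_\perp$ are in $L^r$ in time for every $r<\infty$, rather than in $L^\infty$. A change is unavoidable. By Proposition \ref{counter}, the $L^\infty$ bound for $\nabla^2u_\perp$ stated in \cite{FT} can fail even when the boundary is at rest.

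For fixed exterior domains, small periodic solutions are due to Kozono and Nakao \cite{KN} for $n\ge4$ and to Yamazaki \cite{Ya} for $n\ge3$. Pointwise decay in three dimensions was obtained by Galdi and Sohr \cite{GS}, Kang, Miura and Tsai \cite{KMT}, and Eiter, Kyed and Shibata \cite{EKS}. Aoyama \cite{Ao} determines the far field for critical forces.

For moving boundaries, periodic weak solutions were constructed by Morimoto \cite{Mo} and by Miyakawa and Teramoto \cite{MT} in bounded domains, and by Salvi \cite{Sal} in exterior ones. Saal \cite{Saal} proved maximal regularity on non-cylindrical domains; see \cite{FKW} for global results under a small motion. The work closest to ours, besides \cite{FT}, is that of Eiter and Shibata \cite{ES}. They construct strong periodic solutions for $n=3$, allowing $h\neq0$ and $\kappa\ne0$, when the deformation is small in $W^{3,\infty}$. Galdi, Muha and Rado\v sevi\'c \cite{GMR} study self-propulsion by deformations of small amplitude; in that problem the translation is an unknown, whereas we prescribe it. To our knowledge, strong periodic solutions for large deformations of an exterior domain have not been constructed before.

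We do not remove the smallness of $f$ and $h$. In particular, the existence of strong solutions for the no-slip problem at large Reynolds number is left open. Nor do we describe the wake for $\kappa\ne0$, as \cite{ES} does for small deformations.

\medskip
{\bf New approach:} We compare the flow with a flow in the whole space, not with one in a fixed exterior domain. A change of variables is used only on short time intervals. All information on long times comes from the energy identity, in which the motion does not appear.

{\bf Difficulties:} For a large deformation the transformed system is not a small perturbation of an autonomous one. Moreover, the energy identity controls only averages over a period, whereas the nonlinear term requires pointwise bounds. For Corollary \ref{noslip} these must be uniform as $T\to\infty$.

{\bf Details of the strategy:}

(1) Decay of the energy. We test the Stokes system with low frequency solutions of the heat equation, modified so as to vanish near the obstacle. This eliminates the pressure. Schonbek's Fourier splitting \cite{Sch} then gives the rate $t^{-n/4}$ and the time integrability of $\|\nabla w\|_2$.

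(2) Bounded solutions of the linear problem. By duality, step (1) bounds solutions locally in space and uniformly in time. The idea of combining energy and duality for a non-autonomous exterior problem is taken from Hishida's work on rigid motions \cite{Hi}. A cut-off and the Oseen tensor then give pointwise estimates.

(3) The far field. We split into stationary and purely oscillatory parts, as in \cite{EKS,FT}, but only in $\R^n$ and only for Theorem \ref{decay}.

\medskip
Sect.~2 collects the tools. Steps (1) and (2) are carried out in Sect.~3 and step (3) in Sect.~4. The main results are proved in Sect.~5.

\section{Preliminaries}

\subsection{Notations and known results}

We write $\|\cdot\|_q$ for the $L^q$ norm, $(\cdot,\cdot)$ for the $L^2$ product, and $\cL^*=-\partial_t-\Delta-\kappa\cdot\nabla$. A field is called \emph{localized} if it vanishes for $|x|>2R$. Fields that vanish on $\partial\Omega(t)$ are extended by zero. Unless stated otherwise, constants depend only on the quantities listed in Theorem \ref{main}.

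The trace space of $W^{1,r}(L^q)\cap L^r(W^{2,q})$ is $B^{2-2/r}_{q,r}$, and $2-\frac2r-\frac nq>1$. Pulling back by $\phi_j$ we therefore get
\begin{equation}\label{emb}
\sup_t\|v(t)\|_{W^{1,q}\cap W^{1,\infty}}\le C\|v\|_\WW .
\end{equation}
We use Hardy's inequality $\||x|^{-1}w\|_2\le\frac2{n-2}\|\nabla w\|_2$. Since $q>n$, we have $n-1<n/q'$, so that Calder\'on-Zygmund operators such as $\PP$ are bounded on $L^q_\ell(\R^n)$ for $0\le\ell\le n-1$, see \cite{St}. Maximal regularity for the heat equation gives
\begin{equation}\label{heat}
\|V\|_\WW\le C(\|\cL V\|_\LL+\|V\|_\LL)\quad\text{on }\R^n\times\R,
\end{equation}
together with its interior version. We also need three facts on the Stokes system.

(S1) Let $D$ be an exterior $C^3$ domain and $1<q_1,r_1<\infty$. On a bounded time interval the Stokes system in $D$, with zero initial and boundary values and a force in $L^{r_1}(L^{q_1})$, has a unique solution with $\partial_tu,u,\nabla u,\nabla^2u,\nabla\pi\in L^{r_1}(L^{q_1})$. The solution operator is bounded and does not depend on the exponents. See \cite{GHHS,NS}.

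(S2) In a bounded $C^2$ domain the stationary Stokes system, with a force in $L^{q_1}$ and boundary values in $W^{2-1/q_1,q_1}$ of total flux zero, has a unique solution in $W^{2,q_1}\times W^{1,q_1}/\R$, with the corresponding estimate \cite[Theorem IV.6.1]{Ga}.

(S3) Let $A_\rho=\{\rho<|x|<2\rho\}$ and $A'_\rho=\{\rho/2<|x|<4\rho\}$. If $-\Delta y+\nabla\pi=\dv N$ and $\dv y=0$ in $A'_\rho$, then
\begin{align*}
\|\nabla y\|_{L^q(A_\rho)}&\le C\big(\rho^{-1}\|y\|_{L^q(A'_\rho)}+\|N\|_{L^q(A'_\rho)}\big),\\
\|\nabla^2 y\|_{L^q(A_\rho)}&\le C\big(\rho^{-2}\|y\|_{L^q(A'_\rho)}+\|\dv N\|_{L^q(A'_\rho)}\big).
\end{align*}
These interior estimates follow by subtracting a volume potential, which leaves a biharmonic field; cf.\ \cite[Chapter 2]{Ts}.

\subsection{The Stokes system in the whole space}

A solution of $\cL V=0$ in $L^\infty(\R;L^q(\R^n))$ vanishes, because $\|e^{\tau\Delta}\|_{L^q\to L^\infty}\to0$ as $\tau\to\infty$. Hence the field $V$ in the definition of $Y_a$ is unique, and $\|V\|_\WW\le C\|f\|_{Y_a}$ by \eqref{heat}.

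\begin{lem}\label{whole}
Let $a$ be admissible and let $k\in\LL$ be localized. Then, uniformly in $a$,
\[
\|k\|_{Y_a}\le C\|k\|_\LL,\qquad \|\dv F\|_{Y_a}\le C([F]_{a+1}+\|\dv F\|_\LL).
\]
\end{lem}

\begin{proof}
If $\Gamma$ is the heat kernel, then $e^{\tau\Delta}\PP$ has the kernel $S(\cdot,\tau)=\Gamma(\cdot,\tau)I+\int_\tau^\infty\nabla^2\Gamma(\cdot,s)\dd s$. Thus $|\nabla^iS(x,\tau)|\le C(|x|^2+\tau)^{-(n+i)/2}$ for $i=0,1$. For $f=k$ and $f=\dv F$ we estimate
\begin{equation}\label{duh}
V(x,t)=\int_0^\infty\big(S(\cdot,\tau)*f(\cdot,t-\tau)\big)(x-\kappa\tau)\dd\tau .
\end{equation}
Put $\lambda=1+|x-\kappa\tau|^2+\tau$ and $J=\int_0^\infty\tau^{-1/2}\lambda^{-(a+1)/2}\dd\tau$.

For $f=k$ the integrand in \eqref{duh} is at most $C(1+\tau^{-n/(2q)})\lambda^{-n/2}\|k(t-\tau)\|_q$. On unit intervals of $\tau$ the function $\lambda$ varies by a bounded factor, and $\tau^{-n/(2q)}\in L^{r'}(0,1)$. So H\"older's inequality gives $|V|\le C\|k\|_\LL\int_0^\infty\lambda^{-n/2}\dd\tau\le CJ\|k\|_\LL$.

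For $f=\dv F$ we split the next integral at $\langle y\rangle=\sqrt\lambda/4$ and use $a+1\le n-1$:
\[
\int_{\R^n}|\nabla S(x-\kappa\tau-y,\tau)|\,\langle y\rangle^{-a-1}\dd y\le C\tau^{-1/2}\lambda^{-(a+1)/2}.
\]
Hence $|V|\le CJ[F]_{a+1}$.

It remains to show $J\le C\jx^{-a}$. For $\kappa=0$ this follows by scaling. Let $\kappa\ne0$ and $a=1$. Clearly $J\le C$, and the set where $|x-\kappa\tau|\ge|x|/2$ contributes at most $C\jx^{-1}$. On its complement, $\tau_0/2<\tau<3\tau_0/2$ and $|x-\kappa\tau|\ge|\kappa||\tau-\tau_0|$, where $\tau_0=|x|/|\kappa|$. This part is bounded by $C\tau_0^{-1/2}\int_\R(|\kappa|^2s^2+\tau_0)^{-1}\dd s\le C|x|^{-1}$.
\end{proof}

\subsection{The modified Stokes system}

The Piola transform $u=\det(\nabla\varphi)(\nabla\varphi)^{-1}\,v\circ\varphi$ of a $C^3$-diffeomorphism $\varphi$ preserves solenoidality, zero boundary values and $W^{2,q}$ regularity. We use it to solve
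\begin{equation}\label{lin}
\cL w+\nabla p=g,\quad\dv w=0\ \text{ in }Q,\qquad w=0\ \text{ on }\partial\Omega(t)
\end{equation}
locally in time. For volume preserving motions the following result is essentially due to Saal \cite{Saal}.

\begin{prop}\label{MR}
Let $1<q_1,r_1<\infty$, $s<t$ and $g\in L^{r_1}(s,t;L^{q_1})$. Then \eqref{lin} has a unique solution with $w(s)=0$ and $\partial_tw,w,\nabla w,\nabla^2w,\nabla p\in L^{r_1}(s,t;L^{q_1})$. It does not depend on the exponents. The norm of the solution operator depends on $s$ and $t$ only through $t-s$.
\end{prop}

\begin{proof}
Fix $\varphi\in\cK$ and let $D=\varphi(\Omega_0)$. Consider a time interval of length $\tau\le1$ on which $\|\phi_j(\cdot,t)-\varphi\|_{C^1}\le\delta$. The Piola transform of $\phi_j(\cdot,t)\circ\varphi^{-1}$ turns \eqref{lin} into a system on $D$ of the form
\[
\partial_tu-\Delta u+\nabla\pi=\tilde g+a_2\nabla^2u+a_1\nabla u+a_0u+b\nabla\pi,\qquad\dv u=0,\qquad u|_{\partial D}=0 .
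\]
Here $|a_2|+|b|\le C\delta$. The coefficients $a_0,a_1$ involve $\kappa$, $\partial_t\phi_j$, $\partial_t\nabla\phi_j$ and space derivatives of order at most three, so they are bounded. If $u$ vanishes initially, the norms of $u$ and $\nabla u$ in $L^{r_1}(L^{q_1})$ are at most $C\tau^{1/2}$ times the maximal regularity norm of $u$. By (S1) a Neumann series solves the system uniquely if $\delta$ and $\tau$ are small, depending on $\varphi$. The series is the same for all exponents. By the compactness of $\cK$ and Assumption \ref{ass}\,(ii), one value of $\tau$ and one bound work for all intervals of length $\tau$.

Now let $w_1$ be the solution on $(s,s+\tau)$. Let $\theta(t)$ be a cut-off which equals $1$ up to $s+\tau/2$ and $0$ from $s+3\tau/4$ on. Then $w-\theta w_1$ has to solve \eqref{lin} with the force $(1-\theta)g-\theta'w_1$, which vanishes before $s+\tau/2$. Finitely many such steps complete the proof.
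\end{proof}

By a cut-off in time, solutions of \eqref{lin} satisfy
\begin{equation}\label{apriori}
\|w\|_\WW\le C(\|g\|_\LL+\|w\|_\LL).
\end{equation}
This also holds if all norms are restricted to times before any given $t_1$. Since $\Omega(-t)$ satisfies Assumption \ref{ass} as well, all results on $\cL$ apply to $\cL^*$ with the direction of time reversed.

\subsection{Cut-off and boundary values}

Fix $\chi\in C_0^\infty(B_{2R})$ with $\chi=1$ near $\overline{B_R}$. Let $\BB$ be Bogovski\u\i's right inverse of the divergence on the annulus $A=A_R$, see \cite[Section III.3]{Ga}. On functions of mean zero it maps $W^{i,q}_0(A)$ boundedly into $W^{i+1,q}_0(A)$, and $C_0^\infty(A)$ into itself. If $v$ is solenoidal for $|x|>R$, its flux is $m=-\int\nabla\chi\cdot v\dd x$, and we define
\[
\cC v=(1-\chi)(v-m\nabla E)+\BB\big[\nabla\chi\cdot(v-m\nabla E)\big].
\]
This field is solenoidal on $\R^n$, vanishes in $B_R$, and equals $v-m\nabla E$ for $|x|\ge2R$. Note that $\cL(m\nabla E)=\nabla p_m$ for $x\ne0$, where $p_m=m'E+m\,\kappa\cdot\nabla E$.

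\begin{lem}\label{cut}
Let $f\in\LL$, and let $\cL v+\nabla p=f$ and $\dv v=0$ for $|x|>R$. Then $\cL\cC v+\nabla\pi=f+k$ in $\R^n\times\R$, where $k$ is localized and
\[
\|k\|_\LL\le C(\|f\|_\LL+\|v\|_{\WW(A\times\R)}).
\]
For $|x|>2R$ the pressure $\pi$ equals $p+p_m$ up to a function of $t$.
\end{lem}

\begin{proof}
Take $\pi=(1-\chi)(p+p_m-c(t))$, where $c(t)$ is the mean of $p+p_m$ on $A$. The equation bounds $\nabla p$ on $A$, and $|m'|\le C\|\partial_tv\|_{L^q(A)}$. The claim follows from Poincar\'e's inequality and the properties of $\BB$.
\end{proof}

\begin{lem}\label{lift}
There is a solenoidal field $b$ on $Q$, depending linearly on $h$, such that $b=h$ on $\partial\Omega(t)$, $b=m(t)\nabla E$ for $|x|\ge2R$, and $\|b\|_\WW+[b]_{n-1}\le C\|h\|_*$.
\end{lem}

\begin{proof}
By a partition of unity in time we may assume that $h$ is supported in $|t-j|<1$. Its Piola transform $\tilde h$ under $\phi_j$ is bounded in $C^2$ and Lipschitz in time with values in $C^0$. Let $D=\Omega_0\cap B_{2R}$, and let $m(t)$ be the flux of $\tilde h$ into $D$ through $\partial\Omega_0$. By (S2) the stationary Stokes system in $D$ with zero force has a solution $y(t)$ equal to $\tilde h$ on $\partial\Omega_0$ and to $m\nabla E$ on $\partial B_{2R}$, and $\|y(t)\|_{W^{2,q}}\le C\|h\|_*$.

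Any such Stokes field satisfies $\|y\|_{L^q(D)}\le C\|y\|_{L^\infty(\partial D)}$. Indeed, if $(\psi,\sigma)$ is the solution from (S2) with force $k\in L^{q'}$ and zero boundary values, then $(y,k)=\int_{\partial D}y\cdot(\sigma\mathbf n-\partial_{\mathbf n}\psi)$. Applied to $y(t)-y(s)$, this gives $\|\partial_ty\|_q\le C\|h\|_*$. Now extend $y-\cC y$ by $m\nabla E$ outside $B_{2R}$ and transform back.
\end{proof}

\section{Analysis of the Stokes Equations on the Moving Domain}

The aim of this section is the following result.

\begin{prop}\label{linear}
Let $a$ be admissible, $f\in Y_a$ and $\|h\|_*<\infty$. Then the problem $\cL v+\nabla p=f$, $\dv v=0$ in $Q$, $v=h$ on $\partial\Omega(t)$, has a solution with
\[
\|v\|_{X_a}\le C_0(\|f\|_{Y_a}+\|h\|_*),
\]
where $C_0$ does not depend on $a$. The solution is unique in $\WW$.
\end{prop}

We first construct test fields for the low frequencies. Let $0<\rho\le1$, and let $\Pi_\rho$ be the Fourier projection onto $\{|\xi|\le\rho\}$. Fix $t\in\R$ and $\psi_0\in\Pi_\rho L^2_\sigma(\R^n)$ with $\|\psi_0\|_2=1$. Let $\psi(\tau)$, $\tau\le t$, solve $\cL^*\psi=0$ in $\R^n$ with $\psi(t)=\psi_0$. By the Cauchy-Schwarz inequality in Fourier space,
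\[
\|\psi(\tau)\|_{W^{2,\infty}}+\|\partial_\tau\psi(\tau)\|_\infty\le C\beta(\tau),\qquad\beta(\tau)=\min\{\rho^{n/2},(t-\tau)^{-n/4}\}.
\]
The fields $\psi-\cC\psi=\chi\psi-\BB[\nabla\chi\cdot\psi]$ and $\cL^*\cC\psi=-\cL^*(\psi-\cC\psi)$ are localized, and
\begin{equation}\label{beta}
\|\cC\psi\|_\infty+\|\psi-\cC\psi\|_{W^{1,\infty}}+\|\cL^*\cC\psi\|_2\le C\beta(\tau).
\end{equation}
Since $\cC\psi$ is solenoidal and vanishes in $B_R$, it is a test field whatever the motion may be. If $w$ is an $L^2$ solution of $\cL w+\nabla p=G$ on $(s,t)$, we get
\begin{equation}\label{test}
\begin{aligned}
(w(t),\psi_0)={}&(w(t),\psi_0-\cC\psi_0)+(w(s),\cC\psi(s))\\
&+\int_s^t\big[(G,\cC\psi)-(w,\cL^*\cC\psi)\big]\dd\tau .
\end{aligned}
\end{equation}
If $w(t)\in L^2_\sigma(\R^n)$, the supremum of the left-hand side over all $\psi_0$ is $\|\Pi_\rho w(t)\|_2$.

\begin{lem}\label{energy}
Let $g\in L^2(Q)$ vanish outside $B_M\times(s,s+1)$, and let $w$ be the solution of \eqref{lin} which vanishes for $t\le s$. Then, for $t\ge s$,
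\[
(1+t-s)^{n/4}\|w(t)\|_2+\sum_{i=0}^\infty\|\nabla w\|_{L^2(s+i,s+i+1;L^2)}\le C\|g\|_{L^2(Q)} .
\]
The constant depends only on $n$, $R$, $M$ and an upper bound for $|\kappa|$.
\end{lem}

\begin{proof}
We may assume $s=0$ and $\|g\|_{L^2(Q)}=1$. The zero extension of $w$ is solenoidal and lies locally in time in $H^1(L^2(\R^n))\cap L^2(H^1(\R^n))$. Hence $y=\|w\|_2^2$ satisfies $y'+2\|\nabla w\|_2^2=2(g,w)$. Therefore $y$ and $\int_0^\infty\|\nabla w\|_2^2$ are bounded, and $2\int_t^\infty\|\nabla w\|_2^2\le y(t)$ for $t\ge1$. Put
\[
I(t)=1+\int_0^t\|\nabla w\|_2\dd\tau .
\]
Hardy's inequality gives $\|w\|_{L^2(B_{2R})}\le C\|\nabla w\|_2$. So \eqref{beta} and \eqref{test} yield
\[
\|\Pi_\rho w(t)\|_2\le C\rho^{n/2}\big(I(t)+\|\nabla w(t)\|_2\big).
\]
Since $\|w-\Pi_\rho w\|_2\le\rho^{-1}\|\nabla w\|_2$, we obtain for almost all $t$ and all $0<\rho\le1$
\[
y\le c\rho^{-2}\|\nabla w\|_2^2+c\rho^nI^2
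\]
with a constant $c\ge1$. For $t\ge1$ this means $y'+2c^{-1}\rho^2y\le2\rho^{n+2}I^2$. For $t\ge nc/2$ we may choose $\rho^2=nc/(2t)$, and we find $(t^ny)'\le Ct^{n/2-1}I^2$. As $I$ is increasing,
\begin{equation}\label{yI}
y(t)\le Ct^{-n/2}I(t)^2,\qquad t\ge1 .
\end{equation}

It remains to bound $I$. For $l\ge0$ let $\sigma_l$ be the sum of $\|\nabla w\|_{L^2(i,i+1;L^2)}$ over $2^l\le i<2^{l+1}$. By the Cauchy-Schwarz inequality and \eqref{yI},
\[
\sigma_l\le2^{l/2}y(2^l)^{1/2}\le C2^{-l(n-2)/4}I(2^l),\qquad I(2^{l+1})\le I(2^l)+\sigma_l .
\]
Because $n\ge3$, the product $\prod_l(1+C2^{-l(n-2)/4})$ converges. Thus $I$ is bounded and $\sum_l\sigma_l\le C$.
\end{proof}

\begin{lem}\label{local}
Let $a$ be admissible. Let $g\in\LL$ be localized and vanish for $t\le s$, and let $w$ be the solution of \eqref{lin} which vanishes for $t\le s$. Then $\|w\|_{X_a}\le C\|g\|_\LL$, with $C$ independent of $s$ and $a$.
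\end{lem}

\begin{proof}
We restrict all norms to times before an arbitrary $t_1$. Then $\|w\|_\WW<\infty$ by Proposition \ref{MR}, and $w$ is also the $L^2$ solution, since $q,r>2$.

\emph{Step 1: bounded sets.} Let $M\ge2R$, and let $g^*$ be $w$ times the indicator function of $B_M\times(t-1,t)$. Let $w^*$ solve the adjoint of \eqref{lin} with the force $g^*$ and $w^*(t)=0$. Put $J_i=(t-i-1,t-i)$. Integration by parts, Hardy's inequality and the time reversed Lemma \ref{energy} give
\begin{align*}
\|g^*\|_{L^2(Q)}^2=\int_s^t(g,w^*)\dd\tau&\le C\sum_{i\ge0}\|g\|_{L^2(J_i;L^2)}\|\nabla w^*\|_{L^2(J_i;L^2)}\\
&\le C_M\|g\|_\LL\|g^*\|_{L^2(Q)} .
\end{align*}
So $\|w\|_{L^2(B_M\times(t-1,t))}\le C_M\|g\|_\LL$ for all $t$. Interpolating between this bound and \eqref{emb}, we get for each $\delta>0$
\begin{equation}\label{near}
\|1_{B_M}w\|_\LL\le\delta\|w\|_\WW+C_{M,\delta}\|g\|_\LL .
\end{equation}

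\emph{Step 2: the far field.} The flux of $w$ is zero. By Lemma \ref{cut}, $\cL\cC w=\PP(g+k)$ with a localized force $g+k$. Since $\cC w$ vanishes for $t\le s$, it is given by \eqref{duh}. Lemma \ref{whole} and \eqref{emb} imply
\begin{equation}\label{far}
[w]_a\le C(\|w\|_\WW+\|g\|_\LL).
\end{equation}
In particular $\|1_{\{|x|>M\}}w\|_\LL\le CM^{n/q-1}(\|w\|_\WW+\|g\|_\LL)$.

\emph{Step 3.} Inserting this and \eqref{near} in \eqref{apriori} we obtain
\[
\|w\|_\WW\le C(M^{n/q-1}+\delta)\|w\|_\WW+C_{M,\delta}\|g\|_\LL .
\]
Recall that $q>n$. We take $M$ large and $\delta$ small, absorb the first term, and use \eqref{far} once more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
\emph{Existence.} Let $V$ be the whole space solution for $f$, and take $b$ from Lemma \ref{lift}. We look for $v=\cC V+b+w$. The field $\cL b-\nabla((1-\chi)p_m)$ is localized. Together with Lemma \ref{cut} this shows that $w$ has to solve \eqref{lin} with a localized force $g$ satisfying $\|g\|_\LL\le C(\|f\|_{Y_a}+\|h\|_*)$. By Lemma \ref{local} the solutions for the forces $1_{\{t>-L\}}g$ are bounded in $X_a$ by $C\|g\|_\LL$. A weak limit as $L\to\infty$ is the required $w$.

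\emph{Uniqueness.} Let $v\in\WW$ solve the homogeneous problem. Take a smooth $\theta$ with $\theta=0$ on $(-\infty,-2]$ and $\theta=1$ on $[-1,\infty)$, and put $\theta_L(t)=\theta(t/L)$. Then $\theta_Lv$ solves \eqref{lin} with the force $f_L=\theta_L'v$. This force is solenoidal on $\R^n$, vanishes outside $-2L\le t\le-L$, and satisfies $\|f_L(t)\|_q\le C\|v\|_\WW/L$.

Let $V_L$ solve $\cL V_L=f_L$ in $\R^n$ with $V_L=0$ for $t\le-2L$. The $L^q$-$L^\infty$ estimate of the heat semigroup gives $\|V_L\|_\infty\le CL^{-n/(2q)}\|v\|_\WW$. By interior regularity, $\|V_L\|_{\WW(A\times\R)}\to0$ as $L\to\infty$. Hence, by Lemma \ref{cut}, $\theta_Lv-\cC V_L$ solves \eqref{lin} with a localized force that tends to zero in $\LL$. It vanishes for $t\le-2L$, so it tends to zero uniformly by Lemma \ref{local}. Since also $\cC V_L\to0$ uniformly, $v=0$.
\end{proof}

\section{Analysis of the Stationary and the Purely Oscillatory Part}

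In this section $\kappa=0$, and constants may depend on the period $T$.

\begin{lem}\label{osc}
Let $0\le\ell\le n-1$, and let $k$ be $T$-periodic on $\R^n\times\R$ with $k_s=0$ and $\jx^\ell k\in\LL$. Then $\cL z=\PP k$ has a $T$-periodic solenoidal solution with $z_s=0$ and
\[
\|\jx^\ell z\|_\WW+[z]_\ell+[\nabla z]_\ell\le C\|\jx^\ell k\|_\LL .
\]
It is the only solution in $L^\infty(\R;L^q)$.
\end{lem}

\begin{proof}
We sum the series over periods of \cite[Subsect.~2.5]{FT} explicitly. Put
\[
\mu(\tau,\xi)=e^{-\tau|\xi|^2}+\frac{e^{-\tau|\xi|^2}-1}{e^{T|\xi|^2}-1},\qquad z(t)=\int_0^T\mu(\tau,-i\nabla)\,\PP k(t-\tau)\dd\tau .
\]
The function $\partial_\tau\mu+|\xi|^2\mu$ is independent of $\tau$, and $\mu(0,\xi)-\mu(T,\xi)=1$. Since $k_s=0$, it follows that $\cL z=\PP k$ and $z_s=0$.

The fraction in $\mu$ is a Schwartz function of $\xi$, uniformly for $0\le\tau\le T$. Hence $\mu(\tau,-i\nabla)$ and $\tau^{1/2}\nabla\mu(\tau,-i\nabla)$ are uniformly bounded on $L^q_\ell$. Thus $\|\jx^\ell(z,\nabla z)\|_\LL\le C\|\jx^\ell k\|_\LL$. Now apply \eqref{heat} and \eqref{emb} to $\jx^\ell z$. Uniqueness was noted before Lemma \ref{whole}.
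\end{proof}

\begin{prop}\label{forces}
Let $f$ be $T$-periodic and satisfy \eqref{F}. Then $\cL V=\PP f$ has a $T$-periodic solenoidal solution with
\begin{multline*}
[V]_{n-2}+[\nabla V]_{n-1}+\|\jx^{n-1}(\partial_tV,\nabla^2V)\|_\LL\\
\le C\big(\|\jx^{n-1}f\|_\LL+\|g\|_{L^q_n}+\|F\|_{L^q_{n-1}}\big).
\end{multline*}
\end{prop}

\begin{proof}
Lemma \ref{osc} provides $V_\perp$. Let $V_s=U*g+\nabla U*F$, where $U$ is the fundamental tensor of the stationary Stokes system. As in \cite[Lemma 3.2]{FT} we use H\"older's inequality. Since $(n-1)q'<n$, a splitting into $|x-y|<|x|/2$, $|y|>2|x|$ and the remainder shows that
\[
\big\||x-\cdot|^{-\gamma}\langle\cdot\rangle^{-n}\big\|_{q'}\le C\jx^{-\gamma},\qquad
\big\||x-\cdot|^{1-n}\langle\cdot\rangle^{1-n}\big\|_{q'}\le C\jx^{2-n}
\]
for $\gamma=n-2,\,n-1$. This bounds $[V_s]_{n-2}$ and $[\nabla U*g]_{n-1}$.

Both $F$ and $\dv F=f_s-g$ lie in $L^q_{n-1}$. By the weighted Calder\'on-Zygmund estimate, so do $\nabla^2V_s$ and the first and second derivatives of $\nabla U*F$. Sobolev's embedding then bounds $[\nabla(\nabla U*F)]_{n-1}$.
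\end{proof}

The exponent $r=\infty$ cannot be reached. The next example is a concrete form of the well-known failure of maximal regularity in the supremum norm, cf.\ Baillon \cite{Ba}.

\begin{prop}\label{counter}
Let $\Omega(t)=\Omega_0$ and $T>0$. There is a bounded $T$-periodic force $f$, with compact support in $x$, such that for no $\varepsilon\ne0$ does \eqref{NS} with the force $\varepsilon f$ have a distributional solution $u$ with $u\in L^\infty(\R;L^q_{\rm loc})$ and $\nabla^2u\in L^\infty(\R;L^{q,\infty}_{\rm loc})$.
\end{prop}

\begin{proof}
Let $D\Subset\Omega_0$ be a cube of side $2\pi$ with edges parallel to the axes, and let $\zeta\in C_0^\infty(\Omega_0)$ equal $1$ near $\overline D$. Take $\gamma\in C_0^\infty((-4,-1))$ with $\gamma\ge0$, $\gamma\not\equiv0$. Let $\alpha'+\alpha=\gamma$ with $\alpha=0$ on $(-\infty,-4]$; then $\alpha$ is bounded and $\alpha(0)>0$. Take $\theta\in C_0^\infty((-T/2,T/2))$ equal to $1$ near $0$. With $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$ put
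\[
y=\theta(t)\sum_{j\ge1}8^{-j}\alpha(4^jt)\,\nabla^\perp\big(\zeta\cos(2^jx_1)\big),
\]
and extend $y$ periodically. Then $y$ and $\nabla y$ are bounded. The heat operator maps the $j$-th term of the sum to $-\gamma(4^jt)\zeta\sin(2^jx_1)e_2+O(2^{-j})$. The functions $\gamma(4^jt)$ have disjoint supports, so $f=(\partial_t-\Delta)y$ is bounded. On the other hand, with $\curl y=\partial_1y_2-\partial_2y_1$, orthogonality gives for small $|t|$
\[
\|\partial_1\curl y(t)\|^2_{L^2(D)}=\tfrac12|D|\sum_{j\ge1}\alpha(4^jt)^2,
\]
and this tends to infinity as $t\to0$.

Suppose that $u$ is a solution as in the statement. Since $q>n$, both $u$ and $\nabla u$ are locally bounded. So $\omega=\curl(u-\varepsilon y)$ is locally bounded, and
\[
(\partial_t-\Delta)\omega=-\curl(u\cdot\nabla u)\in L^\infty(\R;L^2_{\rm loc}).
\]
Interior regularity gives $\nabla\omega\in L^\infty(\R;L^2(D))$. Then $\nabla\curl y\in L^\infty(\R;L^2(D))$ as well, a contradiction.
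\end{proof}

\section{Nonlinear Estimates}

\begin{lem}\label{bil}
Let $a$ be admissible.

{\rm(i)} We have $\|v\cdot\nabla w\|_{Y_a}\le C_1\|v\|_{X_1}\|w\|_{X_a}$, with $C_1$ independent of $a$.

{\rm(ii)} If \eqref{NS} with $f\in\LL$ has a solution $v\in X_a$, then $f\in Y_a$.
\end{lem}

\begin{proof}
(i) With the convention $\dv(v\otimes w)=v\cdot\nabla w$ we have
\begin{equation}\label{split}
v\cdot\nabla w=\dv\big((1-\chi)v\otimes w\big)+\chi\,v\cdot\nabla w+(v\cdot\nabla\chi)w .
\end{equation}
The last two terms are localized, so Lemma \ref{whole} applies.

(ii) By Lemma \ref{cut}, $\cL\cC v=\PP(f-v\cdot\nabla v+k)$ with a localized $k\in\LL$, and $[\cC v]_a<\infty$. So $f-v\cdot\nabla v+k\in Y_a$. Now use (i) and Lemma \ref{whole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i), (ii) Let $\mathcal T(f,h)$ be the solution from Proposition \ref{linear}; by uniqueness it does not depend on $a$. Choose $\epsilon$ with
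\[
8C_0^2C_1\epsilon\le1,\qquad 2C_0\epsilon\le\tfrac{n-2}4 .
\]
By Lemma \ref{bil}\,(i) the map $v\mapsto\mathcal T(f-v\cdot\nabla v,h)$ takes the ball $\|v\|_{X_1}\le2C_0\epsilon$ into itself, with Lipschitz constant $\frac12$. Its fixed point $v$ is the only solution in this ball. If the data are $T$-periodic, then $v(\cdot,\cdot+T)$ is a solution with the same norm, and hence equals $v$.

If $f\in Y_a$, the iterates starting from $v_0=0$ satisfy
\[
\|v_{j+1}\|_{X_a}\le C_0(\|f\|_{Y_a}+\|h\|_*)+\tfrac14\|v_j\|_{X_a}.
\]
This gives the estimate in (ii) with $C=2C_0$. The converse is Lemma \ref{bil}\,(ii).

Note that $|x||v|\le\frac{n-2}4$. So Hardy's inequality gives
\begin{equation}\label{small}
\big\||v||w|\big\|_2\le\tfrac12\|\nabla w\|_2\qquad\text{for }w\in H^1(\R^n).
\end{equation}

(iii) The exponent $n-2$ is admissible. Let $(\tilde v,\tilde p)$ be a $T$-periodic solution with $\tilde v\in X_{n-2}$. By Lemma \ref{bil}\,(ii) and part (ii), also $v\in X_{n-2}$. The differences $w=\tilde v-v$ and $\varpi=\tilde p-p$ satisfy
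\[
\cL w+\tilde v\cdot\nabla w+w\cdot\nabla v+\nabla\varpi=0,\qquad w=0\text{ on }\partial\Omega(t).
\]
We first estimate $\varpi$. By Lemma \ref{cut} and \eqref{split}, $\cL\cC w+\nabla\pi=k-\dv N$, where $k\in\LL$ is localized and $N=(1-\chi)(\tilde v\otimes\tilde v-v\otimes v)$. Therefore $\nabla\pi=(I-\PP)(k-\dv N)$. Up to a function of $t$, we get $\varpi=\nabla E*k-\nabla^2E*N$ for $|x|>2R$. Here $|\nabla E*k|\le C\|k(t)\|_q\jx^{1-n}$, and $[N]_{2n-4}<\infty$ implies $N\in L^\infty(\R;L^q_{n-2})$. Hence $\varpi\in L^r(0,T;L^q_{n-2})$ on $\{|x|>2R\}$.

Write $x=(x_1,x')$ with the $x_1$-axis parallel to $\kappa$. For $L>2$ let $\eta(x)=\chi(x_1/L^2,x'/L)$. Then $|\nabla\eta|\le CL^{-1}$ and $|\kappa\cdot\nabla\eta|\le CL^{-2}$. The gradient of $\eta$ is supported in
\[
Z=\{|x|\ge RL,\ |x'|\le2RL\},\qquad\text{where}\quad\int_Z|x|^{-\gamma}\dd x\le C_\gamma L^{n-\gamma}\quad(\gamma>1).
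\]
We test with $\eta^2w$ and integrate over a period. The time derivative drops out, and
\begin{align*}
\int_0^T\|\nabla(\eta w)\|_2^2\dd t\le{}&\int_0^T\big(\eta w\cdot\nabla(\eta w),v\big)\dd t\\
&+C\int_0^T\!\!\int_Z\Big(\frac{|w|^2}{L^2}+\frac{|w|^2(|v|+|\tilde v|)}L+\frac{|\varpi||w|}L\Big)\dd x\dd t .
\end{align*}
By \eqref{small} the first term on the right is at most half of the left-hand side. The second is $O(L^{2-n}+L^{5-2n}+L^{3-n-n/q})$, which tends to zero. By Hardy's inequality, $w=0$.

(iv) For perturbations in $\R^3$ a result of this type is due to Karch, Pilarczyk and Schonbek \cite{KPS}. We derive it here from \eqref{test}. By \eqref{SEI} and \eqref{small},
\begin{equation}\label{mono}
\|w(t)\|_2^2+\int_s^t\|\nabla w\|_2^2\dd\tau\le\|w(s)\|_2^2
\end{equation}
for all $t\ge s$ and all $s$ in a set $\Sigma\ni0$ of full measure. So there are $t_j\in\Sigma$ with $t_j\to\infty$ and $\|\nabla w(t_j)\|_2\to0$.

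The identity \eqref{test} holds with $\rho=1$ and $G=-w\cdot\nabla w-\dv(v\otimes w+w\otimes v)$. Indeed, $w$ is weakly continuous, and $\cC\psi$ is a limit in $C^1([s,t];H^i)$, for any $i$, of solenoidal fields with compact support in $\{|x|\ge R\}$. By \eqref{beta}, \eqref{small} and \eqref{mono},
\[
|(G,\cC\psi)|+|(w,\cL^*\cC\psi)|\le C\big(1+\|w(0)\|_2\big)\|\nabla w\|_2\big(\beta+\|\nabla\psi\|_2\big).
\]
Since $n\ge3$, the norms of $\beta$ and $\|\nabla\psi\|_2$ in $L^2(-\infty,t)$ are bounded by a constant. Moreover,
\[
|(w(s),\cC\psi(s))|\le\|e^{(t-s)\Delta}w(s)\|_2+C(t-s)^{-n/4}\|w(s)\|_2,
\]
which tends to zero as $t\to\infty$. The first term on the right of \eqref{test} and $\|w(t)-\Pi_1w(t)\|_2$ are both at most $C\|\nabla w(t)\|_2$. Thus
\[
\limsup_{j\to\infty}\|w(t_j)\|_2\le C\big(1+\|w(0)\|_2\big)\|\nabla w\|_{L^2(s,\infty;L^2)}.
\]
Letting $s\to\infty$ and using \eqref{mono}, we obtain the claim.
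\end{proof}

\begin{proof}[Proof of Corollary \ref{noslip}]
Let $T\ge1$. Since $\Psi_{s+1}=\Psi_s\circ\Psi_1$, the domains $\Psi_s(\Omega_0)$ have period $1$. Assumption \ref{ass} holds with
\[
\cK=\{\Psi_s|_{\overline{\Omega_0}}:-1\le s\le2\},\qquad\phi_j(\cdot,t)=\Psi_{t/T-\lfloor j/T\rfloor},
\]
and with $K$ independent of $T$. As $\|h\|_*\le C/T$, Theorem \ref{main} applies for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
The estimate of $f$ is contained in Proposition \ref{forces}. On bounded sets the assertions on $v$ follow from $v\in\WW$ and \eqref{emb}.

Let $N=(1-\chi)v\otimes v$, so that $|N|\le C\jx^{4-2n}\le C\jx^{1-n}$. By Lemma \ref{cut} and \eqref{split}, $\cL\cC v=\PP(f+k-\dv N)$ with a localized periodic $k\in\LL$. The force $f+k$ satisfies \eqref{F}. Let $V$ be its solution from Proposition \ref{forces}, and put $y=\cC v-V$. Then $[y]_{n-2}<\infty$, $\cL y=-\PP\dv N$, and
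\[
v=m\nabla E+V+y_s+y_\perp\qquad\text{for }|x|>2R .
\]
Only $y_s$ and $y_\perp$ remain to be estimated.

Since $\nabla v\in\LL$, we have $\jx^{n-2}\dv N\in\LL$. So Lemma \ref{osc} gives $\jx^{n-2}\nabla y_\perp\in\LL$. The first estimate in (S3) gives
\begin{equation}\label{ys}
\|\nabla y_s\|_{L^q(A_\rho)}\le C\rho^{1-n+n/q},\qquad\rho\ge R .
\end{equation}
Summing over dyadic $\rho$ and using $q>n$, we get $\nabla y_s\in L^q_{n-2}$. Hence $\jx^{n-2}\nabla v\in\LL$, and consequently $\jx^{n-1}\dv N\in\LL$. A second application of Lemma \ref{osc} yields $\jx^{n-1}y_\perp\in\WW$ and $[\nabla y_\perp]_{n-1}<\infty$.

Now $\nabla v(t)$ satisfies \eqref{ys} uniformly in $t$, and so $\|\dv N_s\|_{L^q(A_\rho)}\le C\rho^{-n+n/q}$. The second estimate in (S3) gives the same bound for $\nabla^2y_s$. Thus $\nabla^2y_s\in L^q_{n-1}$. Sobolev's inequality on $A_\rho$, together with \eqref{ys}, shows that $|\nabla y_s|\le C\rho^{1-n}$ there. Finally, the assertion on $\nabla p$ follows from the equation.
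\end{proof}

\begin{rem}\label{compare}
We verify that the setting of \cite{FT} is covered. There $h=0$, $\kappa=0$ and $\Omega(t)=\phi(\Omega_0,t)$, where $\phi=\xi+\zeta(\xi,t)$ is periodic and volume preserving. The hypotheses of \cite{FT} imply that $t\mapsto\zeta(\cdot,t)\in C^3$ is continuous and that $|\partial_t^i\partial_\xi^\alpha\zeta|\le C\langle\xi\rangle^{1-n}$ for $2i+|\alpha|\le3$. We do not need these quantities to be small.

(i) \emph{The motion.} For large $L$ the maps $\xi+\chi(\xi/L)\zeta$ are diffeomorphisms onto the same domains, because $\zeta$ is altered only where it is small in $C^1$. So Assumption \ref{ass} holds with a larger $R$.

(ii) \emph{The force.} In \cite{FT} the hypotheses concern $\tilde f=(\nabla\phi)^{-1}f\circ\phi$. Assume only $\tilde f_s\in L^q_n$ and $\tilde f_\perp\in L^\infty(\R;L^q_{n-1})$. Then $f\in L^\infty(\R;L^q_{n-1})$. A part of $\tilde f$ with bounded support clearly satisfies \eqref{F}. So we may assume that $\tilde f$ is supported where the maps $\xi+\sigma\zeta$, $0\le\sigma\le1$, are uniformly bi-Lipschitz. For a test field $\psi$,
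\[
(f,\psi)=(\tilde f,\psi)+(\nabla\zeta\,\tilde f,\psi\circ\phi)+\int_0^1\!\!\int\tilde f\cdot\big(\zeta\cdot(\nabla\psi)(\xi+\sigma\zeta)\big)\dd\xi\dd\sigma .
\]
Hence $f=\tilde f+g_1+\dv F_1$ with $g_1,F_1\in L^\infty(\R;L^q_{2n-2})$. Averaging in time gives \eqref{F}, with norms controlled by those of $\tilde f$.

(iii) \emph{The solution.} For small $\tilde f$ let $v\in X_{n-2}$ be the solution from Theorem \ref{main}. By \eqref{emb}, both $v$ and $f-v\cdot\nabla v$ lie in $L^\infty(\R;L^q)$. So Proposition \ref{MR} and a cut-off in time give $v\in\WW$ for every $r<\infty$. By Theorem \ref{decay} and the decay of $\zeta$, the field $u=(\nabla\phi)^{-1}v\circ\phi$ satisfies
\[
[u]_{n-2}+[\nabla u]_{n-1}<\infty,\qquad\partial_tu,\ \nabla^2u,\ \nabla(p\circ\phi)\in L^r(0,T;L^q_{n-1})\quad\text{for all }r<\infty .
\]
Thus the stationary part belongs to the space $X_s$ of \cite{FT}. Since $u_\perp$ has mean zero, we also get $\langle\xi\rangle^{n-1}u_\perp\in\WW$, and hence $u_\perp\in L^\infty(\R;W^{1,q}_{n-1})$ by \eqref{emb}. These are the properties required in the space $X_\perp$ of \cite{FT}, except that the second derivatives and the pressure gradient are in $L^r$, not $L^\infty$, in time.
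\end{rem}

\end{document}
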